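# On the Υ-information and classical communication with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Fang and Tomamichel bounded the classical capacity of a quantum channel by its regularized Υ-information. They left open whether a single-letter version is a strong converse bound for general channels. We strengthen their results in three ways. First, we extend their meta-converse to codes with classical feedback and reduce it to product inputs. Second, we show that the regularized Υ-information equals the mutual information minus the regularized relative entropy of entanglement, maximized over inputs to one channel use. Above this rate the success probability decays exponentially, even with feedback. Third, we prove that the single-letter Υ-information over a semidefinite-representable set is a strong converse bound for every channel, improving the geometric Rényi bounds. As applications, we obtain the strong converse for generalized erasure channels with feedback, and new feedback bounds for the Werner–Holevo and amplitude damping channels.

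## I. Introduction

A basic task of quantum information theory is to find the rate at which a noisy channel can carry classical messages. Without assistance, the optimal rate $C$ is the regularized Holevo information [1], which is hard to evaluate. If the receiver may send classical messages back, the optimal rate $C_{\rm FB}$ can be much larger [2] and is less well understood. This motivates upper bounds, and especially strong converse bounds, above which the success probability of every code tends to zero.

Wang, Fang and Tomamichel [3] built on hypothesis testing converses [4] and on the semidefinite bound $C_\beta$ [5]. They compared a channel with a set $\mathcal V$ of constant-bounded subchannels, and called the resulting relative entropy distance the Υ-information. They proved that its regularization $\Upsilon^\infty$ bounds $C$. They also identified two missing properties, weak subadditivity and continuity in the Rényi order, that would give a single-letter strong converse for all channels.

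Later work used larger divergences over a tractable subset $\mathcal V_\beta\subseteq\mathcal V$. Fang and Fawzi [6] used the geometric Rényi divergence, and Fawzi, Shayeghi and Ta [7] gave a multi-copy hierarchy. Ding et al. [8] showed that the geometric bound, and a regularized sandwiched variant, also hold with feedback. The entanglement-assisted capacity $C_E$ is another strong converse bound with feedback [9]. Weak converse bounds are given by the maximum output entropy [10] and by Wilde's recent refinement based on the entanglement of formation [11]. For unassisted codes, the strong converse at $C$ is now known [12, 13], but it does not cover feedback.

Our main result is that every finite-dimensional channel satisfies
$$
C\le C_{\rm FB}\le\Upsilon^\infty=\max_\rho\big[I(A{:}B)_{\omega^\rho}-E_R^\infty(\omega^\rho)\big]\le\Upsilon_\beta ,\tag{1}
$$
with an exponential strong converse above $\Upsilon^\infty$. Here $\omega^\rho$ is the output of one channel use on a purified input, and $\Upsilon_\beta$ is the single-letter Υ-information over $\mathcal V_\beta$.

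In Section III we derive a meta-converse for feedback codes. It uses the postselection technique [14], which gave weak subadditivity of the Rains information in [15]. Replica and permutation arguments also appear in recent work on two-way assisted quantum communication [16].

In Section IV we prove the strong converse and the formula in (1). The difference $I-E_R^\infty$ appeared earlier in the study of localizable information [17].

In Section V we answer the question of [3] for $\mathcal V_\beta$, and show that subadditivity fails for $\mathcal V$. We also give channels for which $\Upsilon^\infty$ is strictly below all the feedback bounds listed above. Section VI treats generalized erasure and amplitude damping channels.

## II. Unassisted and feedback-assisted codes

All systems are finite-dimensional, logarithms are base two, and $h$ is the binary entropy. Identity factors are often omitted. A positive operator is *separable* if it is a sum of tensor products of positive operators. The cut is always between all $A$ systems and all $B$ systems.

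A completely positive map $\mathcal M$ from $A$ to $B$ has Choi matrix $J_{\mathcal M}=\sum_{ij}|i\rangle\langle j|\otimes\mathcal M(|i\rangle\langle j|)$. For a state $\rho$ on $A$ we write
$$\mathcal M[\rho]:=\sqrt\rho\,J_{\mathcal M}\sqrt\rho ,$$
which is the output of $\mathcal M$ on a purification of $\rho^T$. For the channel $\mathcal N$ under study we put $J=J_{\mathcal N}$ and $\omega^\rho=\mathcal N[\rho]$.

Following [3], $\mathcal M\in\mathcal V$ if there is a state $\sigma$ with $\mathcal M(\rho)\le\sigma$ for all states $\rho$. Equivalently,
$$
\operatorname{Tr}XJ_{\mathcal M}\le\operatorname{Tr}X(\mathbb 1\otimes\sigma)\quad\text{for all separable }X.\tag{2}
$$
A completely positive $\mathcal M$ lies in $\mathcal V_\beta$ if there are $R$ and $S$ with
$$\pm J_{\mathcal M}^{T_B}\le R,\qquad\pm R^{T_B}\le\mathbb 1\otimes S,\qquad\operatorname{Tr}S\le1 .$$
Such a map satisfies (2) for all $X\ge0$ with positive partial transpose (PPT). Both sets are compact, convex and invariant under local unitaries. The set $\mathcal V_\beta$ is closed under tensor products [5].

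Define
$$
\Upsilon(\mathcal N,\rho):=\min_{\mathcal M\in\mathcal V}D(\mathcal N[\rho]\,\|\,\mathcal M[\rho]),\qquad
\Upsilon(\mathcal N):=\max_\rho\Upsilon(\mathcal N,\rho),
$$
and $\Upsilon^\infty(\mathcal N):=\limsup_n\frac1n\Upsilon(\mathcal N^{\otimes n})$. Replacing $\mathcal V$ by $\mathcal V_\beta$ defines $\Upsilon_\beta$. Replacing also $D$ by the sandwiched Rényi divergence $\widetilde D_\alpha$ defines $\widetilde\Upsilon_{\beta,\alpha}$.

A *feedback-assisted code* sends one of $m$ equiprobable messages $w$ over $n$ channel uses. Alice and Bob have quantum memories and share no initial entanglement. Before use $j$, Bob sends Alice a classical symbol $f_{j-1}$, where $f_0$ carries any shared randomness. Alice prepares $A_j$ from $w$, the symbols received and her memory. Bob applies an instrument to $B_j$ and his memory, producing $f_j$ or, at the end, his guess $w'$. Unassisted codes are the case of trivial $f_j$. The capacity $C_{\rm FB}$ is the supremum of the rates $\frac1n\log m$ achievable with success probability $p\to1$.

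For a fixed string $f=(f_0,\dots,f_{n-1})$, Alice's operations define a state $a_{w,f}$ on $A^n$. Bob's operations define a POVM $\{D_{f,w'}\}$ on $B^n$. The operator
$$F:=\frac1m\sum_{w,f}a_{w,f}^T\otimes D_{f,w}$$
is separable and satisfies
$$
\operatorname{Tr}FJ^{\otimes n}=p,\qquad\operatorname{Tr}_{A^n}F=\mathbb 1/m.\tag{3}
$$

The marginal $a^{(j)}$ of $a_{w,f}$ on $A_1\cdots A_j$ depends only on $w,f_0,\dots,f_{j-1}$. The POVM element $D_{f_0\dots f_{j-1}}$ of these symbols acts only on $B_1\cdots B_{j-1}$. Hence the operators $T_j:=\frac1m\sum_{w,f_0,\dots,f_{j-1}}(a^{(j)})^T\otimes D_{f_0\dots f_{j-1}}$ obey
$$
F\le T_n\otimes\mathbb 1_{B_n},\qquad\operatorname{Tr}_{A_j}T_j=T_{j-1}\otimes\mathbb 1_{B_{j-1}}\ \ (j\ge2),\qquad\operatorname{Tr}T_1=1.\tag{4}
$$

## III. A meta-converse for feedback-assisted codes

Let $\gamma_k:=(k+1)^{2d_A^2}$. This section proves the following theorem.

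**Theorem 1.** *Consider a feedback-assisted code with parameters $(n,m,p)$. Let $k\ge1$, $N=nk$ and $c_k=\gamma_k^n\gamma_N^2$. There are a state $\rho$ on $A$ and a separable test $0\le E\le\mathbb 1$ on $A^NB^N$ such that*
$$
\operatorname{Tr}E(\omega^\rho)^{\otimes N}\ge p^k/c_k,\qquad
\operatorname{Tr}E\,\mathcal M[\rho^{\otimes N}]\le m^{-k}\tag{5}
$$
*for every $\mathcal M\in\mathcal V$ from $A^N$ to $B^N$.*

For a fixed code, $c_k$ is polynomial in $k$, so it disappears in the limit $k\to\infty$. The proof runs $k$ copies of the code and symmetrizes each round separately. Lemma 2 then removes the adaptivity, and Lemma 3 reduces to a product input.

Let $\Pi_{\rm sym}$ project onto the symmetric subspace of $(AA')^k$, which has dimension $g_k\le(k+1)^{d_A^2}$. Put
$$\Omega_k:=\operatorname{Tr}_{A'^k}\Pi_{\rm sym}/g_k=\int\rho^{\otimes k}\,d\rho ,$$
where $d\rho$ is the Hilbert–Schmidt measure [14]. This state has full rank. It is a linear combination of permutation operators, so it commutes with every $\rho^{\otimes k}$.

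**Lemma 2.** *If $X\ge0$ on $CA^k$ is invariant under permutations of $A^k$, then $X\le\gamma_k\,X_C\otimes\Omega_k$.*

**Proof.** The vectorization of $\sqrt X$ purifies $X$ and lies in $CC'\otimes\operatorname{ran}\Pi_{\rm sym}$. Every $Y\ge0$ on a bipartite system $GH$ satisfies $Y\le(\dim H)\,Y_G\otimes\mathbb 1_H$. Apply this to the purification with $H=\operatorname{ran}\Pi_{\rm sym}$, and trace out $C'A'^k$. The result is $X\le g_k^2X_C\otimes\Omega_k$. ∎

**Lemma 3.** *Let $0\le G\le F$ on $A^NB^N$, with $F$ separable and $\operatorname{Tr}_{A^N}F\le\lambda\mathbb 1$. Suppose $G\le c\,\theta\otimes\mathbb 1$ for a state $\theta$ on $A^N$ and some $c\ge1$. Then there are a state $\rho$ on $A$, a test $0\le Q\le\mathbb 1$ and a separable $X\ge Q$ with*
$$
\operatorname{Tr}Q(\omega^\rho)^{\otimes N}\ge\frac{\operatorname{Tr}GJ^{\otimes N}}{c\gamma_N^2},\qquad
\operatorname{Tr}_{A^N}[\rho^{\otimes N}X]\le\lambda\mathbb 1 .
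$$
*If $G=F$, then one can take $Q=X$.*

**Proof.** Write $\gamma=\gamma_N$ and $\Omega=\Omega_N$. Averaging $G$, $F$ and $\theta$ over permutations preserves the hypotheses and $\operatorname{Tr}GJ^{\otimes N}$. By Lemma 2 we may thus assume $G\le c\gamma\,\Omega\otimes\mathbb 1$.

The operators $L_\rho:=\rho^{\otimes N}\Omega^{-1}$ satisfy $0\le L_\rho\le\gamma\mathbb 1$ and $\int L_\rho\,d\rho=\mathbb 1$. Therefore
$$
\int L_\rho GL_\rho\,d\rho-G=\int(L_\rho-\mathbb 1)G(L_\rho-\mathbb 1)\,d\rho\ge0.\tag{6}
$$
So some $\rho$ has $\operatorname{Tr}L_\rho GL_\rho J^{\otimes N}\ge\operatorname{Tr}GJ^{\otimes N}$. Set
$$K=(\rho^{\otimes N})^{1/2}\Omega^{-1},\qquad Q=\frac{KGK}{c\gamma^2},\qquad X=\frac{KFK}{c\gamma^2}.$$
Then $X$ is separable, $Q\le X$, and $Q\le K\Omega K/\gamma=L_\rho/\gamma\le\mathbb 1$. The first claim holds by the choice of $\rho$. For the second,
$$\operatorname{Tr}_{A^N}[\rho^{\otimes N}X]=\frac{\operatorname{Tr}_{A^N}[L_\rho^2F]}{c\gamma^2}\le\lambda\mathbb 1 .\qquad∎$$

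**Proof of Theorem 1.** Let $(\pi_1,\dots,\pi_n)\in S_k^n$ act with $\pi_j$ permuting the $k$ copies of $A_jB_j$. Let $\bar F$ and $\bar T_j$ be the averages of $F^{\otimes k}$ and $T_j^{\otimes k}$ under this action. The operator $\bar F$ is separable, and (3) gives
$$\operatorname{Tr}\bar FJ^{\otimes N}=p^k,\qquad\operatorname{Tr}_{A^N}\bar F=m^{-k}\mathbb 1 .$$

Since $T_j$ does not involve $B_j$, the operator $\bar T_j$ is invariant under permutations of $A_j^k$ alone. Lemma 2 and (4) give
$$\bar T_1\le\gamma_k\Omega_k,\qquad\bar T_j\le\gamma_k\,\bar T_{j-1}\otimes\mathbb 1_{B_{j-1}^k}\otimes\Omega_k .$$
By induction, $\bar F\le\gamma_k^n\,\Omega_k^{\otimes n}\otimes\mathbb 1$.

Apply Lemma 3 with both operators equal to $\bar F$, and let $E=Q=X$. This gives the first inequality in (5). The second follows from (2), applied to $(\rho^{\otimes N})^{1/2}E(\rho^{\otimes N})^{1/2}$. ∎

## IV. Strong converse and a formula for the regularized Υ-information

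The relative entropy of entanglement is $E_R(\omega):=\min_\sigma D(\omega\|\sigma)$, where $\sigma$ ranges over separable states. Its regularization is $E_R^\infty(\omega):=\lim_n\frac1nE_R(\omega^{\otimes n})$, and the limit is also an infimum. Define
$$
u(\omega):=I(A{:}B)_\omega-E_R^\infty(\omega)\ge0,\qquad U(\mathcal N):=\max_\rho u(\omega^\rho).
$$
The maximum exists because $E_R^\infty$ is continuous [18].

**Theorem 4.** *For each $\xi>0$ there is $\delta>0$, depending only on $\xi,d_A,d_B$, with the following property. For every $n\ge1$, every feedback-assisted code with $\log m\ge n(U(\mathcal N)+\xi)$ has $p\le2^{-\delta n}$.*

**Theorem 5.** *For every channel $\mathcal N$ and state $\rho$,*
$$
\lim_{n\to\infty}\tfrac1n\Upsilon(\mathcal N^{\otimes n},\rho^{\otimes n})=u(\omega^\rho),\qquad
\lim_{n\to\infty}\tfrac1n\Upsilon(\mathcal N^{\otimes n})=U(\mathcal N).
$$
*In particular, $\Upsilon^\infty=U$.*

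Both theorems rest on a limit to how well a separable test can detect correlations. The proof is in Appendix A.

**Lemma 6.** *For each $\xi>0$ there are $\delta>0$ and $N_0$, depending only on $\xi,d_A,d_B$, with the following property. Let $N\ge N_0$, let $\omega$ be a state on $AB$, let $0\le Q\le\mathbb 1$, and let $X\ge Q$ be separable. Then*
$$
\operatorname{Tr}Q\,\omega^{\otimes N}\ge2^{-\delta N}\quad\Longrightarrow\quad
\operatorname{Tr}X(\omega_A\otimes\omega_B)^{\otimes N}\ge2^{-N(u(\omega)+\xi)} .
$$

**Proof of Theorem 4.** Take $\delta$ from Lemma 6 with $\xi/2$ in place of $\xi$, and suppose $p>2^{-\delta n}$. For large $k$ we have $p^k/c_k\ge2^{-\delta N}$. Apply Theorem 1 with $\mathcal M$ the constant channel whose output is $(\omega_B^\rho)^{\otimes N}$. Lemma 6 then gives
$$m^{-k}\ge\operatorname{Tr}E(\rho\otimes\omega_B^\rho)^{\otimes N}\ge2^{-N(U+\xi/2)},$$
which contradicts the assumed rate. ∎

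**Proof of Theorem 5.** *Lower bound.* Let $\omega=\omega^\rho$, and let $\sigma$ be a permutation-invariant separable state attaining $E_R(\omega^{\otimes n})$. The operators $\rho^{\otimes n}$ and $\sigma_B$ have polynomially many distinct eigenvalues. For $\sigma_B$ this holds because the algebra of permutation-invariant operators has polynomial dimension.

Pinch $\sigma$ locally with the spectral projectors of these two operators. The result $\bar\sigma$ is separable, has marginal $\sigma_B$, and commutes with $W=\rho^{\otimes n}\otimes\sigma_B$. It also satisfies $\sigma\le\operatorname{poly}(n)\,\bar\sigma$.

With inverses taken on supports, $X:=W^{-1/2}\bar\sigma W^{-1/2}$ is separable and $\operatorname{Tr}_{A^n}[\rho^{\otimes n}X]\le\mathbb 1$. By (2), $\operatorname{Tr}X\mathcal M[\rho^{\otimes n}]\le1$ for all $\mathcal M\in\mathcal V$. The variational inequality
$$D(\varrho\|\tau)\ge\operatorname{Tr}\varrho\log X-\log\operatorname{Tr}\tau X\tag{7}$$
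now yields
$$
\begin{aligned}
\Upsilon(\mathcal N^{\otimes n},\rho^{\otimes n})&\ge\operatorname{Tr}\omega^{\otimes n}(\log\bar\sigma-\log W)\\
&\ge\operatorname{Tr}\omega^{\otimes n}\log\sigma+nS(A)_\omega+nS(B)_\omega-O(\log n)\\
&=nI(A{:}B)_\omega-E_R(\omega^{\otimes n})-O(\log n).
\end{aligned}\tag{8}
$$
The second line uses operator monotonicity of the logarithm and $D(\omega_B^{\otimes n}\|\sigma_B)\ge0$.

*Upper bound.* For $G\ge0$, conic duality and (2) give
$$
\ell(G):=\max_{\mathcal M\in\mathcal V}\operatorname{Tr}GJ_{\mathcal M}=\min\{\lambda:\ F\ge G\text{ separable},\ \operatorname{Tr}_{A^n}F\le\lambda\mathbb 1\}.
$$
Slater's condition holds because the identity is interior to the separable cone.

Fix any state $\theta$ on $A^n$. Put $\varrho=\mathcal N^{\otimes n}[\theta]$ and $\Gamma=2^{n(U+\xi)}$. Let $\delta$ be as in Lemma 6, and put $\epsilon_n=\gamma_n^22^{-\delta n}$. For a test $0\le Q\le\mathbb 1$, let $G=\sqrt\theta Q\sqrt\theta$. If $\operatorname{Tr}Q\varrho\ge\epsilon_n$ and $n\ge N_0$, then Lemma 3 with $c=1$ and Lemma 6 give $\ell(G)\ge1/\Gamma$. Hence every test satisfies
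$$\operatorname{Tr}Q\varrho-\Gamma\ell(G)\le\epsilon_n .$$
By the minimax theorem, some $\mathcal M\in\mathcal V$ has $\operatorname{Tr}(\varrho-\Gamma\mathcal M[\theta])_+\le\epsilon_n$.

Mix $\mathcal M$ equally with the completely depolarizing channel, and let $\tau$ be the resulting output on $\theta$. Then $\operatorname{Tr}(\varrho-s\tau)_+$ is at most $\epsilon_n$ for $s\ge2\Gamma$, and it vanishes for $s\ge2(d_Ad_B)^n$. Normalize $\tau$ by adding an orthogonal dimension, which changes neither these quantities nor $D(\varrho\|\tau)$. Frenkel's formula for states [19] reads
$$
D(\varrho\|\tau)=\log e\int_1^\infty\Big[\frac{\operatorname{Tr}(\varrho-s\tau)_+}{s}+\frac{\operatorname{Tr}(\tau-s\varrho)_+}{s^2}\Big]ds .
$$
It gives
$$D(\varrho\|\tau)\le\log(2\Gamma)+\epsilon_n\log\big(2(d_Ad_B)^n\big)+\log e=n(U+\xi)+O(1),$$
uniformly in $\theta$. Together with (8), this proves the second limit.

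For $\theta=\rho^{\otimes n}$, Lemma 3 is not needed. Compress $Q$ to the support of $\theta$ and apply Lemma 6 with $X=\theta^{-1/2}F\theta^{-1/2}$, where $F$ attains $\ell(G)$. The same argument then works with $u(\omega^\rho)$ in place of $U$. ∎

**Remark.** Suppose $\mathcal N$ is covariant under a finite group $G$. The function $\Upsilon(\mathcal N^{\otimes n},\cdot)$ is concave [3, proof of Proposition 8] and invariant under $G^n$. By Theorem 5, the maximum defining $U$ may therefore be restricted to invariant $\rho$.

## V. Comparison with known converse bounds

Put $\Upsilon_\beta^\infty(\mathcal N):=\inf_k\frac1k\Upsilon_\beta(\mathcal N^{\otimes k})$.

**Theorem 7.** *For every channel, $\Upsilon^\infty\le\Upsilon_\beta^\infty\le\Upsilon_\beta$. Hence $\Upsilon_\beta$ is an exponential strong converse bound with classical feedback. Moreover, for all $\alpha>1$, every feedback-assisted code satisfies*
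$$
\log m\le n\widetilde\Upsilon_{\beta,\alpha}(\mathcal N)+\frac{\alpha}{\alpha-1}\log\frac1p .\tag{9}
$$

**Proof.** If $\mathcal M\in\mathcal V_\beta$, then $\mathcal M^{\otimes n}\in\mathcal V$. Theorem 5 therefore gives $u(\omega^\rho)\le D(\omega^\rho\|\mathcal M[\rho])$, and so $\Upsilon^\infty\le\Upsilon_\beta$. Applying this to $\mathcal N^{\otimes k}$ proves the first claim, since $\Upsilon^\infty(\mathcal N^{\otimes k})=k\Upsilon^\infty(\mathcal N)$.

For (9), take $\rho$ and $E$ from Theorem 1, and let $\mathcal M\in\mathcal V_\beta$ be optimal for this $\rho$. Apply (5) to $\mathcal M^{\otimes N}$ and use data processing under $\{E,\mathbb 1-E\}$. This gives
$$nk\,\widetilde\Upsilon_{\beta,\alpha}(\mathcal N)\ge\frac\alpha{\alpha-1}\log\frac{p^k}{c_k}+k\log m .$$
Divide by $k$ and let $k\to\infty$. ∎

The quantity $\Upsilon_\beta$ is a concave–convex saddle-point problem over semidefinite-representable sets for one channel use. The two properties requested in [3, Appendix C] also hold over $\mathcal V_\beta$, as we prove in Appendix B.

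**Proposition 8.** *For every channel and $\alpha>1$,*
$$\widetilde\Upsilon_{\beta,\alpha}(\mathcal N^{\otimes n})\le n\widetilde\Upsilon_{\beta,\alpha}(\mathcal N)+\frac{2\alpha}{\alpha-1}\log\gamma_n .$$
*Moreover, $0\le\widetilde\Upsilon_{\beta,\alpha}(\mathcal N)-\Upsilon_\beta(\mathcal N)\le c_{\mathcal N}(\alpha-1)$ for $1<\alpha\le\frac32$ and a constant $c_{\mathcal N}$.*

Taking $\alpha=1+n^{-1/2}$ in (9) gives $\log m\le n\Upsilon_\beta+O(\sqrt n)$ at every fixed error probability below one.

We now compare with earlier work. The bounds of [6–8] minimize over $\mathcal V_\beta$, for one use or a block of uses, a channel divergence at least as large as the Umegaki one. Thus they are all at least $\Upsilon_\beta^\infty$. The single-letter ones are at least $\Upsilon_\beta$, as is $C_\beta$. Section VI shows that the gap between $\Upsilon_\beta$ and the geometric bound is unbounded.

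Formula (1) shows that $\Upsilon^\infty\le C_E$. It also shows that $\Upsilon^\infty$ is at most the maximum output entropy, because $E_R^\infty\ge S(A)-S(AB)$ [20].

Wilde's bound $U_{\rm F}$ [11] is the largest one-use increment of a potential built from the message information and the entanglement of formation $E_F$. In particular, $U_{\rm F}\ge E_F(\omega^\rho)$. The next example improves on all of these bounds at once.

**Proposition 9.** *Let $\mathcal W_d(\rho)=(\mathbb 1-\rho^T)/(d-1)$ be the Werner–Holevo channel, and let $e_d=\log\frac{2d}{d-1}$. Then*
$$
\Upsilon^\infty(\mathcal W_d)\le e_d-\tfrac12\log\tfrac43,\qquad
\Upsilon_\beta^\infty(\mathcal W_d)\ge e_d-\log\tfrac{d+2}{d}.\tag{10}
$$
*For $d\ge13$, $\Upsilon^\infty(\mathcal W_d)$ is strictly below $\Upsilon_\beta^\infty$, $C_E$, $U_{\rm F}$ and the maximum output entropy. For $d\ge3$, $\Upsilon(\mathcal W_d)<\Upsilon^\infty(\mathcal W_d)$.*

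**Proof.** By covariance the maximally mixed input is optimal. Its output is the antisymmetric state $\alpha_d$, and $C_E=I(A{:}B)=e_d$. We use four known facts:

- $E_R^\infty(\alpha_d)\ge\frac12\log\frac43$ [21].
- The regularized relative entropy of $\alpha_d$ with respect to PPT states is $\log\frac{d+2}d$ [22].
- $E_F(\alpha_d)=1$ [23].
- $E_R(\alpha_d^{\otimes2})\le e_d$ [23].

The first fact gives the first inequality in (10). The proof of (8) remains valid with PPT operators and $\mathcal V_\beta$ in place of separable operators and $\mathcal V$. Since $\Upsilon_\beta(\mathcal N^{\otimes k},\rho^{\otimes k})$ is subadditive in $k$, the second fact gives the second inequality.

For $d\ge13$ we have $\frac d{d-1}<\frac{d+2}d<\sqrt{4/3}$. Hence the upper bound in (10) is below both $\Upsilon_\beta^\infty$ and $1$. The other three bounds are at least $1$.

Finally, $\frac{d-1}d\mathcal W_d\in\mathcal V$, so $\Upsilon(\mathcal W_d)\le\log\frac d{d-1}$. The last fact gives $\Upsilon^\infty(\mathcal W_d)\ge e_d/2$, which is larger for $d\ge3$. ∎

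As $d\to\infty$, the earlier bounds are all at least $1-o(1)$, whereas ours is at most $\frac12\log3+o(1)\approx0.79$.

**Remark.** The last claim shows that [3, Proposition 11], which asserts $\Upsilon^\infty\le\Upsilon$ for covariant channels, fails for $\mathcal V$. Its proof needs closure under tensor products. This is why our single-letter statements use $\mathcal V_\beta$.

**Remark.** We do not claim that $\Upsilon^\infty$ is computable, or that it is always below the weak converse bound $U_{\rm F}$. For entanglement-breaking channels, (1) gives $\Upsilon^\infty=C_E$, while $C_{\rm FB}$ equals the Holevo information [24]. Theorem 5 thus also marks the limit of the Υ-information method.

## VI. Generalized erasure and amplitude damping channels

Let $\widehat\Upsilon$ be defined like $\Upsilon_\beta$, with the Belavkin–Staszewski divergence in place of $D$. Every geometric Rényi bound of [6, 8] is at least $\widehat\Upsilon$.

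### A. Generalized erasure channels

For $K=\operatorname{diag}(k_1,\dots,k_d)$ with $0\le k_x\le1$, the generalized erasure channel [25] is
$$\mathcal E_K(\rho)=K\rho K+\operatorname{Tr}[(\mathbb 1-K^2)\rho]\,|e\rangle\langle e| .$$
The ordinary erasure channel, treated in [3, 8], is the case $K\propto\mathbb 1$.

**Theorem 10.** *Let $W_K$ be the classical channel that erases $x$ with probability $1-k_x^2$. Then*
$$C_{\rm FB}(\mathcal E_K)=\Upsilon^\infty(\mathcal E_K)=C(W_K),$$
*and the exponential strong converse holds with feedback.*

**Proof.** Basis inputs achieve $C(W_K)$. For the converse, covariance under sign flips lets us take $\rho=\operatorname{diag}(p_x)$. Put $s=\sum_xp_xk_x^2$ and $q_x=p_xk_x^2/s$, and let $Z$ be the erasure flag.

With probability $s$, the state $\omega^\rho$ is pure with Schmidt probabilities $q$. Otherwise it is a product state. Bob can read $Z$, so the parties can distill entanglement at rate $sH(q)$, and $E_R^\infty\ge sH(q)$. Also $I(A{:}B)=I(X{:}Z)+2sH(q)$, where $X$ has law $p$. Thus
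$$u(\omega^\rho)\le I(X{:}Z)+sH(q),$$
which is the mutual information of $W_K$ at input $p$. Theorems 4 and 5 complete the proof. ∎

For $k_1=1$ and $k_2^2=\dots=k_d^2=\frac12$, Appendix C shows that
$$
\Upsilon_\beta(\mathcal E_K)\le\tfrac12\log(d-1)+\log6,\qquad\widehat\Upsilon(\mathcal E_K)\ge\log\tfrac{d+1}2.\tag{11}
$$
So even the single-letter bound gains an unbounded amount over the geometric one.

### B. Amplitude damping channels

The channel $\mathcal A_\eta$, $0<\eta<1$, has Kraus operators $|0\rangle\langle0|+\sqrt\eta|1\rangle\langle1|$ and $\sqrt{1-\eta}\,|0\rangle\langle1|$. Its unassisted capacity was recently determined [26]. With feedback we obtain the following strong converse bound.

**Theorem 11.** *Let $\lambda>1$ solve $\lambda^{-1}+\lambda^{-1/\eta}=1$. Then*
$$\Upsilon^\infty(\mathcal A_\eta)=\log\lambda<\log(1+\sqrt\eta)\le\widehat\Upsilon(\mathcal A_\eta).$$

At $\eta=\frac12$ the new bound is $\log\frac{1+\sqrt5}2\approx0.694$. The geometric bound is at least $0.771$, and $C_E=1$.

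**Proof.** By covariance take $\rho=\operatorname{diag}(1-q,q)$. The endpoints give product states, so let $0<q<1$. Put $(p_0,p_1,p_2)=(1-q,\eta q,(1-\eta)q)$ and
$$Y(t):=|y\rangle\langle y|+t_2|10\rangle\langle10|,\qquad|y\rangle=\sqrt{t_0}\,|00\rangle+\sqrt{t_1}\,|11\rangle .$$
Then $\omega:=\omega^\rho=Y(p)$ and $I:=I(A{:}B)=h(p_0)+h(p_1)-h(p_2)$. We claim that
$$u(\omega)=g:=(p_0+p_1)\,h\Big(\frac{p_1}{p_0+p_1}\Big)=H(p)-h(p_2).\tag{12}$$

Pinch $Y(t)^{\otimes n}$ by the Hamming weights of $A^n$ and of $B^n$. The block with weights $(n_1+n_2,n_1)$, where $n_0+n_1+n_2=n$, equals
$$\binom{n_0+n_1}{n_1}t_0^{n_0}t_1^{n_1}t_2^{n_2}\,\Pi_{n_0n_1n_2}$$
for a projector $\Pi_{n_0n_1n_2}$ independent of $t$. Measuring these projectors on $\omega^{\otimes n}$ gives the multinomial distribution with parameter $p$.

*Lower bound on $E_R^\infty$.* We choose weights modelled on the geometric measure of W-type states [27], namely $t_i=p_i(1-p_i)/\prod_j(1-p_j)$. With $z=\sqrt{t_0t_1}$, direct substitution gives
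$$(1-t_0)(1-t_1)=p_2^2z^2,\qquad1-t_2=(1-p_2)^2z^2,\qquad2p_2z^2\le t_2,$$
and all $t_i\le1$. Define
$$R=t_0|00\rangle\langle00|+t_1|11\rangle\langle11|+|01\rangle\langle01|+|10\rangle\langle10|+p_2z\big(|01\rangle\langle10|+|10\rangle\langle01|\big).$$
The three relations, applied to the $2\times2$ blocks, show that $\pm Y(t)^{T_B}\le R$ and $0\le R^{T_B}\le\mathbb 1$.

Hence $\operatorname{Tr}\sigma Y(t)^{\otimes n}\le1$ for every separable state $\sigma$, and the same holds after the local pinching. Applying (7) to the pinched operator gives
$$E_R^\infty(\omega)\ge g+\sum_ip_i\log t_i=g+\sum_ih(p_i)-2H(p)=I-g .$$

*Upper bound on $E_R^\infty$.* The operator $Z=Y(1,1,1)+|01\rangle\langle01|$ is separable, since it is a phase average of $4|{+}{+}\rangle\langle{+}{+}|$. The block of $Z^{\otimes n}$ with weights $(a,b)$ is separable and has trace $\binom na\binom nb$. For $(a,b)=(n_1+n_2,n_1)$ it dominates $\binom{n_0+n_1}{n_1}\Pi_{n_0n_1n_2}$. The uniform mixture of the normalized blocks therefore gives
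$$E_R^\infty(\omega)\le-h(p_2)+h(p_0)+h(p_1)-g=I-g .$$
This proves (12).

Gibbs' inequality with the distribution $(\lambda^{-1},\lambda^{-1/\eta})$ gives $g\le(p_0+p_1/\eta)\log\lambda=\log\lambda$. Equality holds for the $q$ with $p_1/(p_0+p_1)=\lambda^{-1/\eta}$.

With $s=\sqrt\eta$, the inequality $\lambda<1+s$ is equivalent to $(1-s^2)\ln(1+s)>-s^2\ln s$. This follows from $(1+s)\ln(1+s)>s$ and $-s\ln s\le1-s$. The bound on $\widehat\Upsilon$ is proved in Appendix C. ∎

## Appendix A: Proof of Lemma 6

The lemma is closely related to the generalized quantum Stein's lemma [28], but we need an exponential form that is uniform in $\omega$. We adapt the polynomial amplification method of Beigi and Tomamichel [13], who in turn credit Kondra et al. Two published facts are used.

- [29, Theorem 4.5] There is $c>0$ such that, for $3\le D\le N$, some real polynomial $r$ of degree at most $D$ has $r(0)=1$ and $|r(j)|\le2^{-cD^2/N}$ for $j=1,\dots,N$.
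- [18] States at trace distance at most $\epsilon$ have values of $E_R$ differing by at most $\epsilon\log\dim A+(1+\epsilon)h(\frac\epsilon{1+\epsilon})$.

Choose $\zeta>0$ and $0<a\le\frac12$ with
$$3\zeta+2a+2h(a)+a\log(d_Ad_B)\le\xi/2 .$$
Let $\psi$ purify $\omega$ on $ABC$, and put $\Psi=\psi^{\otimes N}$ and $x=\operatorname{Tr}X(\omega_A\otimes\omega_B)^{\otimes N}$. Below, "large $N$" depends only on $\xi,d_A,d_B$.

*Step 1: a dominated vector.* Let $\Pi_A$ project onto the eigenvalues of $\omega_A^{\otimes N}$ that are at least $2^{-N(S(A)+\zeta)}$, and define $\Pi_B$ likewise. Let $\Pi$ project onto the eigenvalues of $\omega^{\otimes N}$ that are at most $2^{-N(S(AB)-\zeta)}$.

By the Chernoff bound, each projector fails on $\Psi$ with probability at most $2^{-\kappa N}$. The constant $\kappa>0$ is uniform in $\omega$, because a probability vector $(\mu_i)$ of length $d$ has $\sum_i\sqrt{\mu_i}\le\sqrt d$. Set
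$$\delta=\min\{\xi/8,\ \kappa/4,\ ca^2/4\},\qquad P=\Pi_A\otimes\Pi_B,\qquad|v\rangle=PQ\Pi|\Psi\rangle .$$
Then $\|v\|\le1$, and for large $N$,
$$|\langle\Psi|v\rangle|\ge2^{-\delta N}-3\cdot2^{-\kappa N/2}\ge2^{-\delta N-1}.$$
Since $Q^2\le Q\le X$,
$$\operatorname{Tr}_{C^N}|v\rangle\langle v|\le Y:=2^{-N(S(AB)-\zeta)}PXP .$$
The operator $Y$ is separable, and $\operatorname{Tr}Y\le2^{N(I(A:B)+3\zeta)}x$.

*Step 2: amplification.* Take $D=\lfloor aN\rfloor$, and let $\psi_j$ be the projector onto $\psi$ in copy $j$. Define $\hat r:=r(N-\sum_j\psi_j)$. This operator fixes $\Psi$. For large $N$ it has norm at most $2^{-2\delta N}$ on the orthogonal complement. Hence
$$|v'\rangle:=\frac{\hat r|v\rangle}{\langle\Psi|v\rangle}=|\Psi\rangle+|v^\perp\rangle,\qquad\langle\Psi|v^\perp\rangle=0,\qquad\|v^\perp\|\le2^{1-\delta N}.$$

Expand $\hat r=\sum_{|S|\le D}r_S\psi_S$, where $\psi_S=\prod_{j\in S}\psi_j$. Since $|r|\le1$ on $\{0,\dots,N\}$, Möbius inversion gives $|r_S|\le2^{|S|}$. Therefore $\Lambda:=\sum_S|r_S|\le2^{N(a+h(a))}$. By the Cauchy–Schwarz inequality,
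$$\hat r|v\rangle\langle v|\hat r\le\Lambda\sum_S|r_S|\,\psi_S|v\rangle\langle v|\psi_S\le\Lambda\sum_S|r_S|\,\psi_S\otimes\operatorname{Tr}_S|v\rangle\langle v| .$$
Let $\omega'$ be the normalized marginal of $v'$ on $A^NB^N$. As $\|v'\|\ge1$,
$$\omega'\le Y':=2^{2\delta N+2}\Lambda\sum_S|r_S|\,\mathbb 1_S\otimes\operatorname{Tr}_SY ,$$
and $Y'$ is separable.

*Step 3: continuity.* The last display gives $E_R(\omega')\le\log\operatorname{Tr}Y'$. The trace distance between $\omega'$ and $\omega^{\otimes N}$ is at most $2^{1-\delta N}$. So for large $N$,
$$
\begin{aligned}
NE_R^\infty(\omega)&\le E_R(\omega^{\otimes N})\le\log\operatorname{Tr}Y'+1\\
&\le\log x+N\big[I(A{:}B)+3\zeta+2\delta+2a+2h(a)+a\log(d_Ad_B)\big]+3\\
&\le\log x+N\big[I(A{:}B)+\xi\big].\qquad∎
\end{aligned}
$$

## Appendix B: Proof of Proposition 8

*Weak subadditivity.* The proof of [3, Lemma 18] applies to $\mathcal V_\beta$. It lets us restrict to permutation-invariant inputs $\theta$, which satisfy $\theta\le\gamma\Omega$ with $\gamma=\gamma_n$ and $\Omega=\Omega_n$.

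By Carathéodory's theorem, $\Omega=\sum_iq_i\rho_i^{\otimes n}$ is a finite mixture. Let $L_i=\rho_i^{\otimes n}\Omega^{-1}$, and let $\mathcal M_i\in\mathcal V_\beta$ be optimal for $\rho_i$. Conjugation by a contraction on the input preserves $\mathcal V_\beta$, as one sees by conjugating $R$ in the same way. Thus
$$J_{\mathcal M}:=\gamma^{-2}\sum_iq_iL_iJ_{\mathcal M_i}^{\otimes n}L_i$$
defines an element of $\mathcal V_\beta$. As in (6), $J^{\otimes n}\le\sum_iq_iL_iJ^{\otimes n}L_i$. Also $\sqrt\theta L_i=K_i(\rho_i^{\otimes n})^{1/2}$, where $K_i=\sqrt\theta\,\Omega^{-1}(\rho_i^{\otimes n})^{1/2}$ has norm at most $\gamma$.

Let $\widetilde Q_\alpha(a\|b)=\operatorname{Tr}(b^{\frac{1-\alpha}{2\alpha}}a\,b^{\frac{1-\alpha}{2\alpha}})^\alpha$. This function is jointly convex and increasing in $a$. By data processing, $\widetilde Q_\alpha(KaK^\dagger\|KbK^\dagger)\le\|K\|^2\widetilde Q_\alpha(a\|b)$. Therefore
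$$\widetilde Q_\alpha(\mathcal N^{\otimes n}[\theta]\,\|\,\mathcal M[\theta])\le\gamma^{2(\alpha-1)}\gamma^2\sum_iq_i\,\widetilde Q_\alpha(\omega^{\rho_i}\|\mathcal M_i[\rho_i])^n .$$
Taking logarithms proves the claim.

*Continuity.* By the minimax exchange in [3, proof of Proposition 8], one $\mathcal M\in\mathcal V_\beta$ has $D(\omega^\rho\|\mathcal M[\rho])\le\Upsilon_\beta$ for all $\rho$. Finiteness at a full-rank $\rho$ gives $J\le\kappa J_{\mathcal M}$ for some $\kappa$.

Let $L$ be the natural log-likelihood ratio of the Nussbaum–Szkoła distributions of $\omega^\rho$ and $\mathcal M[\rho]$. Its mean is the relative entropy in nats, and $\mathbb Ee^L\le\kappa$ and $\mathbb Ee^{-L}\le1$. For $0<s\le\frac12$, Taylor's theorem gives
$$\mathbb Ee^{sL}\le1+s\,\mathbb EL+2s^2(\kappa+1).$$
The Petz divergence of order $1+s$ is $\frac1s\log\mathbb Ee^{sL}$, and it dominates $\widetilde D_{1+s}$. The claim follows with $c_{\mathcal N}=3(\kappa+1)$. ∎

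## Appendix C: Comparison with the geometric bound

In both examples, $J=|w\rangle\langle w|+(\text{diagonal terms})$ with $|w\rangle=\sum_xk_x|xx\rangle$. For amplitude damping, $(k_0,k_1)=(1,\sqrt\eta)$.

Take a full-rank diagonal $\rho$, and write $\widehat D(a\|b)=\operatorname{Tr}a\log(a^{1/2}b^{-1}a^{1/2})$. Twirling with conjugate diagonal phases fixes $\omega^\rho$, preserves $\mathcal V$ and does not increase $\widehat D$. So we may assume that $J_{\mathcal M}$ is diagonal outside the span of the vectors $|xx\rangle$. Let $t$ be the largest number with $t|w\rangle\langle w|\le J_{\mathcal M}$. This block contributes $(\sum_x\rho_{xx}k_x^2)\log(1/t)$ to $\widehat D$.

*Generalized erasure.* As $\rho\to|1\rangle\langle1|$, the divergence is either infinite or tends to $\log(1/t)$. Since $tK\varrho K\le\sigma$ for all states $\varrho$, we have $tK^2\le\sigma$. Thus $1/t\ge\operatorname{Tr}K^2=(d+1)/2$.

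For the other half of (11), let $P_1=|1\rangle\langle1|$ and $P=\mathbb 1-P_1$ on the input space. The map
$$\mathcal M(\varrho)=\tfrac13\Big(P_1\varrho P_1+\frac{P\varrho P}{d-1}+\operatorname{Tr}[\varrho]\,|e\rangle\langle e|\Big)$$
is an average of three elements of $\mathcal V_\beta$. By concavity and covariance, diagonal $\rho$ suffice. Pinching $B$ with $P_1$ and its complement fixes $\mathcal M[\rho]$ and raises the entropy of $\omega^\rho$ by at most one bit. The pinched state commutes with $\mathcal M[\rho]$, which gives
$$D(\omega^\rho\|\mathcal M[\rho])\le1+\log3+\tfrac12\log(d-1).$$

*Amplitude damping.* Write $\langle10|J_{\mathcal M}|10\rangle=tv(1-\eta)$. Then $\widehat D=\log(1/t)+(1-\eta)q\log(1/v)$. Its supremum over $q$ is
$$\log(1/t)+(1-\eta)\max\{0,\log(1/v)\}.$$
The separable operator $Z$ from Theorem 11 has $\operatorname{Tr}_AZ=2\cdot\mathbb 1$. So (2) gives $t(1+\sqrt\eta)^2+tv(1-\eta)\le2$, that is,
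$$1/t\ge(1+\sqrt\eta)\big[1-\tfrac12(1-v)(1-\sqrt\eta)\big].$$
For $v\ge1$ the bracket is at least $1$. For $v<1$ it is at least $1-(1-\eta)(1-v)\ge v^{1-\eta}$. In both cases the supremum is at least $\log(1+\sqrt\eta)$. ∎

## References

1. A. S. Holevo, IEEE Trans. Inf. Theory 44, 269 (1998); B. Schumacher and M. D. Westmoreland, Phys. Rev. A 56, 131 (1997).
2. G. Smith and J. A. Smolin, Phys. Rev. Lett. 103, 120503 (2009).
3. X. Wang, K. Fang and M. Tomamichel, *On converse bounds for classical communication over quantum channels*, arXiv:1709.05258.
4. Y. Polyanskiy, H. V. Poor and S. Verdú, IEEE Trans. Inf. Theory 56, 2307 (2010); W. Matthews and S. Wehner, ibid. 60, 7317 (2014).
5. X. Wang, W. Xie and R. Duan, IEEE Trans. Inf. Theory 64, 640 (2018).
6. K. Fang and H. Fawzi, arXiv:1909.05758.
7. O. Fawzi, A. Shayeghi and H. Ta, arXiv:2203.02127.
8. D. Ding, S. Khatri, Y. Quek, P. W. Shor, X. Wang and M. M. Wilde, arXiv:2010.01058.
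9. G. Bowen, IEEE Trans. Inf. Theory 50, 2429 (2004); T. Cooney, M. Mosonyi and M. M. Wilde, Commun. Math. Phys. 344, 797 (2016).
10. D. Ding, Y. Quek, P. W. Shor and M. M. Wilde, Proc. IEEE ISIT (2019).
11. M. M. Wilde, arXiv:2610.04831.
12. H.-C. Cheng and M. Tomamichel, arXiv:2609.08998.
13. S. Beigi and M. Tomamichel, arXiv:2609.11771.
14. M. Christandl, R. König and R. Renner, Phys. Rev. Lett. 102, 020504 (2009).
15. M. Tomamichel, M. M. Wilde and A. Winter, arXiv:1406.2946.
16. S. Pirandola and G. Spedalieri, arXiv:2610.18731; *Two-way assisted quantum and secret-key capacities from bipartite state distillation*, arXiv:2612.25102.
17. M. Horodecki et al., Phys. Rev. A 71, 062307 (2005).
18. A. Winter, Commun. Math. Phys. 347, 291 (2016).
19. P. E. Frenkel, Quantum 7, 1102 (2023); in the form given by C. Hirche and M. Tomamichel, Commun. Math. Phys. 405, 208 (2024).
20. M. B. Plenio, S. Virmani and P. Papadopoulos, J. Phys. A 33, L193 (2000).
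21. M. Christandl, N. Schuch and A. Winter, Commun. Math. Phys. 311, 397 (2012).
22. K. Audenaert et al., Phys. Rev. Lett. 87, 217902 (2001).
23. K. G. H. Vollbrecht and R. F. Werner, Phys. Rev. A 64, 062307 (2001).
24. G. Bowen and R. Nagarajan, IEEE Trans. Inf. Theory 51, 320 (2005); D. Ding and M. M. Wilde, Probl. Inf. Transm. 54, 1 (2018).
25. S. N. Filippov, J. Phys. A 54, 255301 (2021).
26. Z. Tang, C. Zhu, G. Bai and X. Wang, arXiv:2609.28592; K. Fang, arXiv:2609.14621.
27. T.-C. Wei and P. M. Goldbart, Phys. Rev. A 68, 042307 (2003).
28. F. G. S. L. Brandão and M. B. Plenio, Commun. Math. Phys. 295, 791 (2010); M. Hayashi and H. Yamasaki, arXiv:2408.02722; L. Lami, arXiv:2408.06410.
29. A. A. Sherstov, *Algorithmic polynomials*, SIAM J. Comput. 49, 1173 (2020).
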